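\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\word}[3]{[{#1}\,{#2}\,{#3}]}

\title{Obtuse shards and simple congruences of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of the simple congruences of the weak order from the symmetric groups to all classical Coxeter groups.
In types~$A$ and~$D$, a congruence is simple if and only if its minimal contracted shards have only obtuse dihedral angles.
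In type~$B$, it is simple if and only if its minimal contracted arcs are up, down or symmetric, and satisfy one compatibility condition.
We derive these results from a criterion valid in all Weyl groups.
We finally prove that~$A$, $D$ and~$I_2(m)$ are the only irreducible types where simplicity can be tested on each minimal contracted shard separately.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

N.~Reading showed that a lattice congruence~$\equiv$ of the weak order on a finite Coxeter group~$W$ is determined by the pieces of reflecting hyperplanes, called shards, that it contracts~\cite{Rea04}.
Erasing these shards from the Coxeter fan produces the quotient fan of~$\equiv$~\cite{Rea05}.
We say that~$\equiv$ is simple if this fan is simplicial, which amounts to the regularity of the Hasse diagram of~$W/{\equiv}$.
In types~$A$ and~$B$, this also means that the quotientopes of~\cite{PS, PPR} are simple polytopes.

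For the symmetric group, a congruence is simple exactly when its minimal contracted shards correspond to up arcs or down arcs.
This theorem is due to H.~Hoang and T.~M\"utze~\cite[Sect.~4.4]{HM} and to L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas~\cite[Thm.~1.13]{DIRRT}.
E.~Barnard, J.-C.~Novelli and V.~Pilaud~\cite{BNP} gave a third proof using separating trees, and asked about the other finite Coxeter groups.
For simply laced groups, a necessary condition appears in~\cite{DIRRT}: a simple congruence is generated by double join irreducible elements.
This condition is not sufficient in type~$D_4$~\cite[Exm.~6.4]{DIRRT}.
Another difficulty, noted in~\cite{BNP}, is that two simple congruences of type~$B_3$ may generate a congruence which is not simple.

This paper answers the question of~\cite{BNP}.
We start with a criterion for all Weyl groups, stated in terms of the codimension~$2$ faces of the contracted shards (Theorem~\ref{thm:Weyl}).
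In the simply laced case, it only involves the faces where the dihedral angle is acute.
Call a shard \defn{obtuse} if it has no such face.
We prove that a congruence of type~$A$ or~$D$ is simple if and only if all its minimal contracted shards are obtuse (Theorem~\ref{thm:AD}), and we list the obtuse shards.
In type~$A$, they are the up and down arcs, so this contains the theorem above.

We next classify the simple congruences of type~$B$ (Theorem~\ref{thm:B}).
Besides up and down arcs, any centrally symmetric arc can be a minimal contracted arc, provided that one specific up or down subarc of it is not contracted.

We then show that the type~$A$ theorem extends no further in its original form.
For irreducible~$W$, the simple congruences can be described by a list of allowed minimal contracted shards if and only if~$W$ has type~$A$, $D$ or~$I_2(m)$ (Theorem~\ref{thm:sharp}).
In particular, there is no such list in types~$E_6$, $E_7$ and~$E_8$.
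Our classifications also show that there are~$\kappa^{2^n + O(n^2)}$ simple congruences in type~$B_n$ and~$\kappa^{2^{n-1} + O(n^2)}$ in type~$D_n$, where~$\kappa = 1.5028\ldots$ (Corollary~\ref{coro:count}).
In type~$A$ the growth is only exponential~\cite{HM}.
For the exceptional groups we do not give closed descriptions: types~$E$ and~$F_4$ are covered by Theorem~\ref{thm:Weyl}, and types~$H_3$ and~$H_4$ only by the less explicit Lemma~\ref{lem:quadrilateral}.

\section{Shards and lattice congruences}

This section collects the tools that we need. We refer to~\cite{Rea04, Rea05, Rea16} for background.

\subsection{Weak order and quotient fans}

Let~$W$ be a finite Coxeter group in its reflection representation.
We view roots as linear forms, the positive roots being positive on the base chamber.
The elements of~$W$ are identified with the chambers, and the cover relations of the weak order with the \defn{walls}, that is, the facets of the chambers.

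Each class of a lattice congruence~$\equiv$ is an interval~$[v,w]$, which we identify with the union of its chambers.
By~\cite[Sect.~5]{Rea05}, the classes are the maximal cones of a complete fan, the \defn{quotient fan}, whose dual graph is the Hasse diagram of~$W/{\equiv}$.
A facet of a class is \defn{lower} if its hyperplane separates the class from the base chamber, and \defn{upper} otherwise.
The hyperplanes of the lower facets of~$[v,w]$ are those of the lower walls of~$v$, and the hyperplanes of its upper facets are those of the upper walls of~$w$.

\subsection{Shards and localization}

The reflecting hyperplanes containing a given codimension~$2$ flat form a rank two subarrangement.
Its two \defn{basic} hyperplanes are those bounding its region containing the base chamber.
Its other hyperplanes are \defn{cut} along the flat.
The cuts divide the hyperplanes into closed convex cones, called \defn{shards}.
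The root of a shard is the positive root of its hyperplane.

Consider a point~$z$ and its stabilizer~$W_z$, with the induced positive roots.
The chambers containing~$z$ form an interval isomorphic to the weak order on~$W_z$.
Hence~$\equiv$ restricts to a congruence~$\equiv_z$ of~$W_z$, whose classes are the tangent cones at~$z$ of the classes containing~$z$.
As cuts are defined in rank two, the shards of~$W_z$ are likewise the tangent cones at~$z$ of the shards containing~$z$.
We call this operation \defn{localization} at~$z$.

\begin{lemma}
\label{lem:factors}
Let~$F$ be a facet of a shard~$\Sigma$.
Each of the two basic hyperplanes containing~$F$ has a unique shard containing~$F$.
\end{lemma}

\begin{proof}
Let~$s$ be the reflection fixing~$\Sigma$, and localize at any point~$z$ in the relative interior of~$F$.
There, $s$ is basic in all but one of the rank two subsystems containing it.
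A basic reflection inverts no other positive root of its subsystem, so all inversions of~$s$ in~$W_z$ lie in the subsystem of~$F$.
The inversions of an element span the same space as the simple roots of its support.
Thus the two basic roots of this subsystem are simple in~$W_z$, and their hyperplanes are not cut at~$z$.
\end{proof}

We call these two shards the \defn{factors} of~$\Sigma$ at~$F$.
They are compatible with localization.
The \defn{forcing order}~$\preccurlyeq$ is generated by the relations~$\Sigma' \preccurlyeq \Sigma$ for the factors~$\Sigma'$ of~$\Sigma$.
It is antisymmetric since the weak order is congruence uniform~\cite{CLM}.
A congruence contracts either all or none of the walls of a shard, and in the former case we say that it \defn{contracts} the shard.

\begin{theorem}[{\cite[Thm.~9-7.17]{Rea16}}]
Sending a congruence to its set of contracted shards is a bijection from the congruences of the weak order to the upper sets of the forcing order.
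\end{theorem}

The \defn{generators} of~$\equiv$ are its minimal contracted shards.
A facet of a shard is \defn{intact} if neither of its two factors is contracted.
Hence a contracted shard is a generator exactly when all its facets are intact.
The \defn{join} of two congruences contracts the union of their contracted shards.
The map~$x \mapsto -x$ permutes the shards and preserves factors, and we use this symmetry freely.

\subsection{Simple congruences}

We always consider a quotient fan modulo its lineality space.
If it then has dimension~$d$, each class has at least~$d$ facets, with equality exactly when it is simplicial.
The bottom class is simplicial, as it has only upper facets.
The two conditions below therefore agree.

\begin{definition}
A congruence~$\equiv$ is \defn{simple} if its quotient fan is simplicial, that is, if the Hasse diagram of~$W/{\equiv}$ is regular.
\end{definition}

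We will use the following auxiliary reduction.
The first paragraph of its proof is the bisimplicial property of~\cite{Rea05}.

\begin{lemma}
\label{lem:quadrilateral}
A congruence~$\equiv$ is not simple if and only if there is a point~$z$ such that~$W_z$ has rank three and~$\equiv_z$ has a class with two lower and two upper facets.
\end{lemma}

\begin{proof}
Let~$C = [v,w]$ be a class with~$k$ upper facets.
Near a generic point of the intersection of the upper walls of~$w$, the cone~$C$ coincides with the simplicial cone~$w$.
Hence any~$j$ upper facets of~$C$ meet in codimension~$j$, and their intersection lies in no lower facet.
In particular~$k \le d$, and~$k < d$ if~$C$ has a lower facet.
The same holds with upper and lower exchanged.

Assume that~$\equiv$ is not simple, and let~$C$ be a minimal non-simplicial class, so that~$d \ge 3$.
By the above, $C$ has two lower facets~$G_1, G_2$, and they meet in a face~$R$ of codimension~$2$.
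Each~$G_i$ is a facet of a smaller class, so it is simplicial, say~$G_i = R + \R_{\ge 0} \, g_i$.
Suppose that each facet~$E$ of~$R$ lies in only three facets of~$C$.
The third one then contains~$E$, $g_1$ and~$g_2$.
Thus all facets of the simplicial cone~$R + \R_{\ge 0} \, g_1 + \R_{\ge 0} \, g_2 \subseteq C$ span supporting hyperplanes of~$C$.
This cone is therefore equal to~$C$, a contradiction.
So some face~$E$ of codimension~$3$ lies in at least four facets of~$C$.
Localizing at a generic point of~$E$ gives a class with at least four facets in rank three.
By the first paragraph, two are lower and two are upper.

The converse holds since tangent cones of simplicial cones are simplicial.
\end{proof}

\section{Ridges of shards and simple congruences of Weyl groups}

We now determine the possible quadrilateral classes in types~$A_3$ and~$B_3$, and translate the result into a criterion on shards.
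We use the base chamber~$x_1 \le \dots \le x_{n+1}$ in type~$A_n$, the base chamber~$0 \le x_1 \le \dots \le x_n$ in type~$B_n$, and the convention~$x_{-i} = -x_i$.

\subsection{Narrow and twisted ridges}

A \defn{ridge} of a shard~$\Sigma$ is a face of codimension~$2$ in~$\Sigma$.
It lies in exactly two facets of~$\Sigma$.
Localizing at a generic point of a ridge turns~$\Sigma$ into a pointed two-dimensional shard of an irreducible group of rank three.

\begin{definition}
A ridge of~$\Sigma$ is \defn{narrow} if this local shard is a single wall.
It is \defn{twisted} if the local group has type~$B_3$ and the local shard is~$\pm \{x_3 = 0, \; x_1 \le 0 \le x_2\}$.
A \defn{companion} of a twisted ridge is a shard whose localization at a generic point of the ridge is~$\pm\{x_2 = -x_1 \ge 0\}$, with the same sign.
\end{definition}

\begin{example}
\label{exm:A3}
In type~$A_3$, the pointed shards are the four shards of~$x_1 = x_4$.
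The two shards $\pm\{x_2 \le x_1 = x_4 \le x_3\}$ are single walls, of angle~$\arccos(1/3)$.
The other two are divided by~$x_2 = x_3$ and have angle~$\arccos(-1/3)$.
In a simply laced group, a ridge is therefore narrow if and only if its dihedral angle is acute, and its angle is obtuse otherwise.
\end{example}

\begin{example}
\label{exm:B3}
In type~$B_3$, the pointed shards are the four shards of~$x_3 = 0$, the four shards of~$x_3 = -x_1$, and the six shards of~$x_3 = -x_2$.
The single walls among them are
\begin{equation}
\label{eq:narrow}
\{0 \le x_e = x_f \le x_c\} \qquad\text{for}\qquad \pm(e,f,c) \in \{(-1,3,2), \; (-2,3,1), \; (-2,3,-1)\}.
\end{equation}
\end{example}

\begin{lemma}
\label{lem:list}
In type~$A_3$, a class with two lower and two upper facets is one of the cones $\pm\{x_2 \le x_1, x_4 \le x_3\}$.
In type~$B_3$, it is one of the cones
\begin{gather*}
P_{efc} = \{0 \le x_e, x_f \le x_c\}, \qquad
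Q_{efc} = \{0 \le x_e \le x_c, \; -x_e \le x_f \le x_c\}, \\
\pm T = \pm\{x_1 \le 0 \le x_2, \; x_1 \le x_3 \le x_2\},
\end{gather*}
with~$(e,f,c)$ as in~\eqref{eq:narrow}.
In a reducible group of rank three, there is no such class.
\end{lemma}

\begin{proof}
The last claim holds since congruences of a product of lattices are products of congruences, and all congruences are simple in rank at most two.

For a ray~$p$ of the Coxeter fan, let~$\Omega_p = \Omega_{-p}$ be the open cone where all positive roots vanishing on~$p$ are positive.
The lower facets of our class meet along a ray~$p$, and its upper facets along a ray~$-q$.
The class is then the closure of~$(-\Omega_p) \cap \Omega_q$.
As~$p$ and~$-q$ are opposite corners of a quadrilateral, we get
\begin{equation}
\label{eq:mutual}
q \in \Omega_p \qquad\text{and}\qquad p \in \Omega_q.
\end{equation}

In type~$A_3$, the rays are the indicator vectors~$e_I$ of the proper nonempty subsets~$I$ of~$\{1,2,3,4\}$.
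If~$|I|$ is odd, $\Omega_{e_I}$ contains no ray.
If~$|I| = 2$, its only ray is~$e_{24}$ for~$I \in \{12, 34\}$, and~$e_{34}$ otherwise.
Hence~$\{p,q\} = \{e_{24}, e_{34}\}$, which gives the two announced cones.

In type~$B_3$, the rays are the nonzero vectors with entries in~$\{\bar 1, 0, 1\}$, where~$\bar 1 = -1$, and we have:
\[
\begin{array}{c|c|l}
\pm p & \Omega_p & \text{rays in } \Omega_p \\
\hline
100, \, 010, \, 001 & 0 < x_i < x_j & \text{none} \\
111 & x_1 < x_2 < x_3 & \bar101 \\
\bar111 & -x_1 < x_2 < x_3 & 101 \\
1\bar11 & -x_2 < x_1 < x_3 & 011 \\
11\bar1 & -x_3 < x_1 < x_2 & 011 \\
011 & 0 < x_1, \; x_2 < x_3 & 1\bar11, \; 101, \; 1\bar10 \\
0\bar11 & 0 < x_1, \; -x_2 < x_3 & 111, \; 101, \; 110 \\
101 & 0 < x_2, \; x_1 < x_3 & \bar111, \; 011, \; \bar110 \\
\bar101 & 0 < x_2, \; -x_1 < x_3 & 111, \; 011, \; 110 \\
110 & 0 < x_3, \; x_1 < x_2 & \bar111, \; 011, \; \bar101 \\
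\bar110 & 0 < x_3, \; -x_1 < x_2 & 111, \; 011, \; 101
\end{array}
\]
Exactly seven unordered pairs satisfy~\eqref{eq:mutual}.
The pairs~$\{011, 1\bar10\}$, $\{101, \bar110\}$, $\{\bar101, 110\}$ give the cones~$P_{efc}$.
The pairs~$\{011, 1\bar11\}$, $\{101, \bar111\}$, $\{\bar101, 111\}$ give the cones~$Q_{efc}$.
The pair~$\{011, 101\}$ gives~$\pm T$.
\end{proof}

\subsection{A criterion for Weyl groups}

\begin{theorem}
\label{thm:Weyl}
A congruence of the weak order on a Weyl group is simple if and only if each ridge~$R$ lying in two intact facets of a contracted shard satisfies the following conditions:
\begin{enumerate}[(i)]
\item $R$ is not narrow,
\item if~$R$ is twisted, then no companion of~$R$ is contracted.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:quadrilateral} and~\ref{lem:list} and localization, it suffices to treat types~$A_3$ and~$B_3$.
A cone of Lemma~\ref{lem:list} is a class exactly when all its inner walls and none of its boundary walls are contracted.

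In type~$A_3$, each of the two cones has a single inner wall.
It is one of the two shards with a narrow ridge, and the sides of the cone lie in its four factors.
So the cone is a class exactly when this shard violates~(i).

In type~$B_3$, let~$\Sigma$ be a shard in~\eqref{eq:narrow}.
The sides of~$Q_{efc}$ lie in the four factors of~$\Sigma$, and its inner walls are~$\Sigma$ and~$O = \{x_f = 0 \le x_e \le x_c\}$.
The cone~$P_{efc}$ is the part of~$Q_{efc}$ on the same side of~$O$ as~$\Sigma$.
If~$\Sigma$ violates~(i), then~$Q_{efc}$ or~$P_{efc}$ is a class, according to whether~$O$ is contracted or not.
Conversely, if~$Q_{efc}$ is a class, then~$\Sigma$ violates~(i).
If~$P_{efc}$ is a class, then~$\Sigma$ is contracted and its facet~$x_e = x_f = x_c$ is intact.
Its other facet~$x_e = x_f = 0$ is also a facet of the uncontracted shard containing~$O$, so it is intact too.

Finally, the sides of~$T$ lie in the four factors of the shard~$\Sigma = \{x_3 = 0, \; x_1 \le 0 \le x_2\}$.
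The inner walls of~$T$ lie in the four shards
\[
\Sigma, \qquad \{x_2 = -x_1 \ge 0\}, \qquad \{0 \le -x_1 = x_3 \le x_2\}, \qquad \{0 \le x_2 = -x_3 \le -x_1\}.
\]
The second is the companion, and it is a factor of the last two.
Hence~$T$ is a class exactly when~$\Sigma$ violates~(ii).
The case of~$-T$ follows by symmetry.
\end{proof}

\section{Obtuse shards and simple congruences of types $A$ and $D$}

In this section, $W$ is simply laced, so that only Condition~(i) of Theorem~\ref{thm:Weyl} is relevant.
We first list the obtuse shards of types~$A$ and~$D$, and then show that they generate precisely the simple congruences.

\subsection{Obtuse shards}
\label{subsec:obtuse}

\begin{definition}
A shard is \defn{obtuse} if all its dihedral angles are obtuse, that is, if it has no narrow ridge.
\end{definition}

A shard of type~$A$ is given by~$x_a = x_b = t$ for some~$a < b$, and for each~$a < c < b$ by either a \defn{high} inequality~$x_c \ge t$ or a \defn{low} inequality~$x_c \le t$.
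It is simplicial, and two of its facets meet in a narrow ridge exactly when one is high and the other is low.
Hence the obtuse shards are the up arcs (all inequalities low) and the down arcs (all inequalities high).

In type~$D_n$, the positive roots are~$x_b \pm x_p$ for~$1 \le p < b \le n$.
The hyperplanes~$x_b = x_p$ and~$x_b = -x_1$ belong to standard parabolic subgroups of type~$A$, and their shards are as above.
For~$2 \le p < b$, the hyperplane~$x_b = -x_p = t$ is cut along~$x_q = \pm t$ for~$1 \le q < p$ and along~$x_c = t$ for~$p < c < b$.
For a shard~$\Sigma$ in this hyperplane, let~$Z$ be the set of indices~$1 \le q < p$ with~$|x_q| \le |t|$ on~$\Sigma$.
If~$Z \ne \varnothing$, then~$t$ has constant sign on~$\Sigma$, and we assume~$t \ge 0$ by symmetry.
For suitable signs~$\eps_i$, the shard~$\Sigma$ has the \defn{outer} facets~$\eps_c (x_c - t) \ge 0$ for~$p < c < b$, and the \defn{inner} facets
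\[
\begin{cases}
\pm x_q \le t \text{ for } q \in Z \quad\text{and}\quad \eps_q x_q \ge t \text{ for } q \notin Z, \; q < p & \text{if } Z \ne \varnothing, \\
\eps_q x_q \ge t \text{ and } -\eps_q x_q \le t \text{ for } q < p & \text{if } Z = \varnothing.
\end{cases}
\]
Each facet is thus high ($x_c \ge t$) or low ($x_c \le t$) for a signed index~$c$, and we call~$|c|$ its \defn{position}.
On the hyperplane, $t$ has squared norm~$1/2$ and is orthogonal to the other coordinates.
Therefore, a ridge between facets in distinct positions is narrow exactly when one is high and the other is low.
There are three cases.
\begin{enumerate}[(D1)]
\item If~$|Z| = 1$, then~$\Sigma$ is simplicial. Its two facets in the same position meet in a narrow ridge.
\item If~$|Z| \ge 2$, then two facets in the same position do not meet in a ridge, while any~$k$ facets in distinct positions meet in codimension~$k$.
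\item If~$Z = \varnothing$, then~$\Sigma$ is linearly isomorphic to the product of an orthant, given by the outer facets, with the cone given by the inner facets. Two inner facets meet in a ridge exactly when they are both high, both low, or in the same position. None of these ridges is narrow.
\end{enumerate}
So~$\Sigma$ is obtuse in Case~(D2) exactly when it has no high facet, and in Case~(D3) exactly when it has no outer facet.
This proves the following statement.

\begin{proposition}
\label{prop:obtuseD}
Up to~$x \mapsto -x$, the obtuse shards of type~$D_n$ are:
\begin{enumerate}[(a)]
\item $\{x_b = x_a = t, \; x_c \le t \text{ for } |a| < c < b\}$, where~$a \in \{-1, 1, 2, \dots\}$ and~$|a| < b \le n$,
\item $\{x_b = -x_p = t, \; |x_q| \le t \text{ for } 1 \le q < p, \; x_c \le t \text{ for } p < c < b\}$, where~$3 \le p < b \le n$,
\item $\{x_{p+1} = -x_p = t, \; \eps_q x_q \ge |t| \text{ for } 1 \le q < p\}$, where~$2 \le p < n$ and~$\eps \in \{-,+\}^{p-1}$.
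\end{enumerate}
\end{proposition}

\subsection{Simple congruences of types $A$ and $D$}

Fix a congruence.
Call a shard \defn{faulty} if it is contracted and has two intact facets meeting in a narrow ridge.
The next lemma propagates intactness along a minimal faulty shard.

\begin{lemma}
\label{lem:propagation}
Let~$\Sigma$ be a faulty shard, minimal for the forcing order, in a simply laced group.
Let~$F_1, F_2$ be intact facets of~$\Sigma$ meeting in a narrow ridge.
Then any facet~$F_3$ such that~${F_1 \cap F_2 \cap F_3}$ has codimension~$3$ in~$\Sigma$ is intact.
\end{lemma}

\begin{proof}
Localize at a generic point of~$F_1 \cap F_2 \cap F_3$.
The local group has rank four and~$\Sigma$ becomes pointed, so its root has full support.
The local type is thus~$A_4$ or~$D_4$.

In type~$A_4$, the shard~$\Sigma$ lies in~$x_1 = x_5$.
Write~$(a,b)$ for the shard of~$x_a = x_b$ with the same high and low indices as~$\Sigma$ between~$a$ and~$b$.
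Its factors are~$(a,c)$ and~$(c,b)$ for~$a < c < b$.
Let~$c_i$ be the index of~$F_i$, with~$c_1 < c_2$.
Then~$(a,b)$ is uncontracted whenever~$b \le c_2$ or~$a \ge c_1$.
This settles the case~$c_3 = 3$.
If~$c_3 = 4$, it shows that~$(4,5)$ is uncontracted and that both facets of~$(1,4)$ are intact.
They meet in a narrow ridge, so~$(1,4)$ is uncontracted by minimality of~$\Sigma$.
The case~$c_3 = 2$ is symmetric.

In type~$D_4$, let~$y_0, y_1, y_2, y_3$ be the simple roots, with~$y_0$ at the trivalent node.
For a word~$\sigma_1 \sigma_2 \sigma_3$ on~$\{-, +, 0\}$, let~$\word{\sigma_1}{\sigma_2}{\sigma_3}$ be the shard given by~$y_0 + \sum_{\sigma_i \ne 0} y_i = 0$ and~$\sigma_i y_i \ge 0$.
Its factors at the facet~$y_i = 0$ are the hyperplane~$y_i = 0$ and the shard obtained by replacing~$\sigma_i$ by~$0$.
Two of its facets meet in a narrow ridge exactly when their letters are equal.

Suppose first that~$\Sigma$ has root~$y_0 + y_1 + y_2 + y_3$.
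We can assume that~$\Sigma = \word{\sigma}{\sigma}{\tau}$ and that~$F_i$ lies in~$y_i = 0$.
Then~$\word{0}{\sigma}{\tau}$ and~$\word{\sigma}{0}{\tau}$ are uncontracted, hence so are~$\word{0}{\sigma}{0}$, $\word{\sigma}{0}{0}$ and the hyperplanes~$y_i = 0$.
By minimality, $\word{\sigma}{\sigma}{0}$ is uncontracted, so~$F_3$ is intact.

Suppose now that~$\Sigma$ has root~$2y_0 + y_1 + y_2 + y_3$.
Its hyperplane is cut by the four forms~$z_0 = -y_0$ and~$z_i = y_0 + y_i$ for~$i = 1,2,3$.
On this hyperplane, they are the vertices of a regular tetrahedron centered at the origin.
The six shards where exactly two of them are positive are obtuse.
Up to symmetry, two shards remain, with the following pairs of factors at their three facets:
\[
\begin{array}{l|ccc}
z_1, z_2, z_3 \ge 0 & \word{-}{0}{0}, \word{0}{-}{-} \quad & \word{0}{-}{0}, \word{-}{0}{-} \quad & \word{0}{0}{-}, \word{-}{-}{0} \\
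z_0, z_1, z_2 \ge 0 & \word{0}{0}{0}, \word{+}{+}{-} \quad & \word{+}{0}{0}, \word{0}{+}{-} \quad & \word{0}{+}{0}, \word{+}{0}{-}
\end{array}
\]
In the first row, we can assume that the first two facets are intact.
Then~$\word{0}{0}{-}$ is uncontracted as a factor of~$\word{0}{-}{-}$, and~$\word{-}{-}{0}$ is uncontracted by minimality.
In the second row, all six shards are weakly below~$\word{+}{+}{-}$ in the forcing order.
The latter is uncontracted, by assumption if the first facet is~$F_1$ or~$F_2$, and by minimality otherwise.
\end{proof}

\begin{theorem}
\label{thm:AD}
A congruence of the weak order of type~$A_n$ or~$D_n$ is simple if and only if all its generators are obtuse.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Weyl}, the congruence is simple if and only if no shard is faulty.
A generator which is not obtuse is faulty.
Conversely, let~$\Sigma$ be a minimal faulty shard, with intact facets~$F_1, F_2$ meeting in a narrow ridge.
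We show that all facets of~$\Sigma$ are intact, so that~$\Sigma$ is a generator which is not obtuse.
If~$\Sigma$ is simplicial, this is immediate from Lemma~\ref{lem:propagation}.
Only Cases~(D2) and~(D3) remain.

In Case~(D2), we can assume that~$F_1$ is high and~$F_2$ is low.
No other facet has the position of~$F_1$.
By Lemma~\ref{lem:propagation}, all facets are intact, except possibly a second facet~$F_2'$ in the position of~$F_2$.
Since~$|Z| \ge 2$, there is a low facet~$G$ in another position, and the lemma applies to~$F_1, G, F_2'$.

In Case~(D3), we can assume that~$F_1$ is outer.
If~$F_2$ is outer too, the lemma applies to any third facet.
Otherwise, assume by symmetry that~$F_2$ is high and~$F_1$ is low.
The lemma shows that all outer facets and all high inner facets are intact.
Each low inner facet~$G'$ has the same position as a high inner facet~$G$, and the lemma applies to~$F_1, G, G'$.
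\end{proof}

\begin{remark}
In any simply laced group, Theorem~\ref{thm:Weyl} shows that the generators of a simple congruence are obtuse.
This refines the necessary condition of~\cite[Thm.~1.13]{DIRRT}.
Indeed, suppose that a join irreducible element~$j$ covers an element~$j_*$ with two descents.
Then~$j_* \lessdot j$ is a middle edge of two hexagons, so two facets of this wall lie on the boundary of its shard.
This shard thus has a narrow ridge.
\end{remark}

\section{Symmetric arcs and simple congruences of type $B$}

We now apply Theorem~\ref{thm:Weyl} in type~$B_n$, where twisted ridges come into play.
We encode shards by the centrally symmetric arc model of~\cite{PPR, BRT}.

\subsection{Arcs of type $B$}

Indices range over~$\{\pm 1, \dots, \pm n\}$.
For~$a < b$, the hyperplane~$x_a = x_b = t$ is cut along~$x_c = t$ for all~$a < c < b$.
A shard in it is encoded by the \defn{arc}~$(a, b, \eps)$, where~$\eps_c$ is the sign of~$x_c - t$ on the shard.
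The \defn{opposite} arc~$(-b, -a, c \mapsto -\eps_{-c})$ encodes the same shard.
The \defn{subarc}~$(i,j)$, for~$a \le i < j \le b$, is obtained by restricting~$\eps$.
An arc is \defn{up} if all its signs are~$-$, \defn{down} if they are all~$+$, and \defn{constant} in both cases.

An arc, or its shard, is \defn{ordinary} if~$a$ and~$b$ have the same sign, \defn{symmetric} if~$a = -b$, and \defn{long} otherwise.
If~$x_c = t$ defines a facet of a non-symmetric shard, the factors at this facet are the subarcs~$(a,c)$ and~$(c,b)$.
In an ordinary shard, all indices~$a < c < b$ define facets.
A symmetric shard has one facet for each~$0 < c < b$, with factors~$(-c,c)$ and~$(c,b)$.

For a long arc, exactly one index~$m \in \{-a,-b\}$ lies between~$a$ and~$b$, and~$x_m = -t$.
We call \defn{positive} the arc of the shard with~$t \ge 0$, that is, with~$\eps_m = -$.
In a positive arc, an index~$1 \le q < |m|$ is \defn{small} if~$\eps_q = \eps_{-q} = -$.
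Otherwise, $\eps_q$ and~$\eps_{-q}$ differ.
All indices of a positive arc define facets, with two exceptions whose inequalities are redundant:
\begin{itemize}
\item the indices~$c$ with~$|c| < |m|$ and~$\eps_{-c} = +$,
\item the index~$m$, if there is a small index.
\end{itemize}

\begin{lemma}
\label{lem:ridgesB}
\begin{enumerate}[(1)]
\item A non-symmetric shard has no twisted ridge. The two facets at any of its narrow ridges have opposite signs. It has a narrow ridge unless it is constant.
\item A symmetric shard has no narrow ridge. The ridge between its facets~$0 < c < c'$ is twisted if and only if~$\eps_c \ne \eps_{c'}$, and its only companion is then the subarc~$(-c,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Localizing at a generic point of a ridge amounts to keeping the indices~$i$ with~$x_i = t$ at that point.
The local type is~$A_3$ if~$t \ne 0$, and~$B_3$ if~$t = 0$.
All claims then follow from the definitions and Examples~\ref{exm:A3} and~\ref{exm:B3}, except the existence of a narrow ridge in a non-constant long shard.
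Its positive arc has an index~$c$ with~$\eps_c = +$.
If there is a small index~$q$, then~$c$ and~$q$ define a narrow ridge of type~$A_3$.
Otherwise, $c$ and~$m$ define a ridge with local shard~$\{0 \le t \le x_c\}$, which is narrow.
\end{proof}

We need the forcing order only above constant and symmetric shards.
The full order is described in~\cite{PPR, BRT}.
We reprove the relevant case, together with a property of narrow ridges.

\begin{definition}
Let~$S$ be a constant or symmetric shard.
A shard~$\Sigma$ \defn{extends}~$S$ if an arc of~$S$ is a subarc of an arc of~$\Sigma$.
When~$S$ is long, we require in addition that~$\Sigma$ is long and that both arcs are positive.
\end{definition}

\begin{lemma}
\label{lem:forcingB}
Let~$S$ be a constant or symmetric shard.
\begin{enumerate}[(1)]
\item If~$\Sigma$ extends~$S$ and two facets of~$\Sigma$ meet in a narrow ridge, then one of their four factors extends~$S$.
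\item We have~$S \preccurlyeq \Sigma$ if and only if~$\Sigma$ extends~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:ridgesB}, $\Sigma$ is not symmetric and the two facets have opposite signs.
If~$S$ is not symmetric, choose the arcs so that~$S$ is up.
The facet~$c$ with~$\eps_c = +$ is not strictly between the endpoints of~$S$, so~$S$ is a subarc of a factor at~$c$.
If~$S$ is long, then~$c \ne m$, so this factor is long and positive.
If~$S$ is symmetric, then~$\Sigma$ is long and~$S$ is a subarc of its positive arc.
The facet~$c$ with~$\eps_c = -$ is not strictly between the endpoints of~$S$, as otherwise~$\eps_{-c} = +$ and~$c$ would not define a facet.
So a factor at~$c$ extends~$S$.

(2) Factors are subarcs, and a long factor occurs only in a long shard, with the same sign of~$t$.
Hence a shard extends~$S$ as soon as one of its factors does, which gives the direct implication.
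For the converse, it suffices by induction to show that any~$\Sigma \ne S$ extending~$S$ has a factor extending~$S$.
By~(1) and Lemma~\ref{lem:ridgesB}, we can assume that~$\Sigma$ is symmetric or constant.

If~$\Sigma = (-b,b,\eps)$, then either~$S$ is symmetric and is itself a factor, or~$S$ is ordinary and the factor~$(1,b)$ extends it.
If~$\Sigma$ is ordinary, take a factor at an endpoint of~$S$.
If~$\Sigma$ is long and constant, all indices~$c \ne m$ of its positive arc~$(a,b,\eps)$ define facets.
We can again use an endpoint of~$S$, unless~$S$ is the subarc~$(a,m)$ or~$(m,b)$.
In that case, if~$|m| = 1$, then~$S$ is a factor at~$m$.
If~$|m| > 1$, then~$S$ is ordinary, since a symmetric arc passing over~$\pm 1$ is not constant, and a factor at the index~$1$ extends it.
\end{proof}

\subsection{Simple congruences of type $B$}

Consider a symmetric arc~$(-b,b,\eps)$ such that $\eps_1 = \dots = \eps_{k-1} \ne \eps_k$ for some~$2 \le k < b$.
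We call its subarc~$(-1,k)$ its \defn{core}.
The core is a long up or down arc.
If~$\eps_1 = \dots = \eps_{b-1}$, there is no core.

\begin{theorem}
\label{thm:B}
A congruence of the weak order of type~$B_n$ is simple if and only if each of its generators is
\begin{itemize}
\item either an up arc or a down arc,
\item or a symmetric arc whose core, if it exists, is not contracted.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that the congruence is simple.
All facets of a generator are intact, so Theorem~\ref{thm:Weyl}\,(i) and Lemma~\ref{lem:ridgesB} show that it is constant or symmetric.
The core of a symmetric generator is the companion of the twisted ridge between its facets~$1$ and~$k$.
It is therefore uncontracted by Theorem~\ref{thm:Weyl}\,(ii).

Conversely, assume that the generators are as stated.
By Lemma~\ref{lem:forcingB}, the contracted shards are those extending a generator, and Condition~(i) of Theorem~\ref{thm:Weyl} holds.
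Suppose that Condition~(ii) fails.
There is then a contracted symmetric shard~$\Sigma = (-b,b,\eps)$, with intact facets~$0 < c < c'$ of opposite signs, whose subarc~$(-c,c')$ is contracted.
Note that the factor~$(-c',c')$ is uncontracted.

Let~$S$ be a generator extended by~$\Sigma$.
It is not long.
If it were ordinary, hence constant, one of~$c, c'$ would not lie strictly between its endpoints, and a factor at that facet would extend~$S$.
So~$S$ is a symmetric subarc~$(-b',b')$, and~$b' > c'$ since~$(-c',c')$ is uncontracted.
As~$\eps_c \ne \eps_{c'}$, the arc~$S$ has a core~$(-1,k)$, which is uncontracted by assumption.

Now let~$S'$ be a generator extended by~$(-c,c')$.
Its arcs are subarcs of~$(-c',c')$, which does not extend~$S'$.
Hence~$S'$ is long, and so it is constant.
Since~$\eps_{-1} \ne \eps_1$, one of its arcs is a subarc~$(-1,j)$ of~$\Sigma$, and~$2 \le j \le k$.
But then the core~$(-1,k)$ extends~$S'$, a contradiction.
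\end{proof}

\begin{example}
\label{exm:joinB3}
In type~$B_3$, consider the symmetric arc~$(-3,3,\eps)$ with~$(\eps_1, \eps_2) = (-,+)$, and its core, the up arc~$(-1,2)$.
They are incomparable in the forcing order.
Each generates a simple congruence, but the join of these two congruences is not simple.
This explains the observation of~\cite{BNP} recalled in the introduction.
\end{example}

\section{Other types and enumeration}

We conclude by finding all groups where a statement like Theorem~\ref{thm:AD} holds, and by estimating the number of simple congruences.

\subsection{Lists of generators}

In view of Theorem~\ref{thm:AD}, one might expect obtuse shards to generate simple congruences in all simply laced types.
This is false.

\begin{proposition}
\label{prop:E6}
In types~$E_6$, $E_7$ and~$E_8$, there is an obtuse shard~$S$ which is a generator of a simple congruence, although the congruence generated by~$S$ alone is not simple.
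\end{proposition}

\begin{proof}
Label the simple roots~$y_1, \dots, y_6$ of the standard parabolic subgroup of type~$E_6$ so that~$1, \dots, 5$ form a path and~$6$ is adjacent to~$3$.
Write~$y_{12}$ for~$y_1 + y_2$, and so on.
Consider the roots
\[
\mu = y_1 + 2y_2 + 2y_3 + y_4 + y_6 \qquad\text{and}\qquad \gamma = \mu + y_4 + y_5.
\]
There are eight ways to write~$\gamma$ as a sum of two positive roots, and each involves exactly one of
\[
y_2, \quad y_4, \quad y_{12}, \quad y_{234}, \quad y_{1234}, \quad y_{2346}, \quad y_{12346}, \quad \mu.
\]
Let~$\Sigma$ be the cone where~$\gamma = 0$ and these eight forms are nonnegative.
It contains points~$u$ and~$v$ with coordinates~$(y_1, \dots, y_6)$ equal to
\[
(1,0,1,0,-4,1) \qquad\text{and}\qquad (0,1,-2,2,-2,0).
\]
Among the eight forms, only~$y_2$ and~$y_4$ vanish at~$u$, and only~$\mu$ vanishes at~$v$.
Hence~$\Sigma$ is a shard, $y_2 = y_4 = 0$ defines a ridge~$R$ of~$\Sigma$, and~$\mu = 0$ defines a facet.
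The roots~$y_2$ and~$y_4$ are orthogonal and have positive scalar product with~$\gamma$, so the angle at~$R$ is acute.

Let~$S$ be the factor of~$\Sigma$ with root~$\mu$, which contains~$v$.
The roots~$y_4, y_6, y_3, y_2, y_1$ are the simple roots~$x_2 - x_1, \, x_2 + x_1, \, x_3 - x_2, \, x_4 - x_3, \, x_5 - x_4$ of a standard parabolic subgroup of type~$D_5$.
In these coordinates, $\mu = x_5 + x_4$ and~$v = (-1,1,-1,0,0)$.
So~$S$ is the obtuse shard of Proposition~\ref{prop:obtuseD}\,(c) with~$p = 4$ and~$\eps = (-,+,-)$.
By Theorem~\ref{thm:AD}, it generates a simple congruence of type~$D_5$.
The projection of~$W$ onto this parabolic subgroup is a surjective lattice homomorphism~\cite[Sect.~6]{Rea04}.
Pulling back along it gives a simple congruence of~$W$ which contracts~$S$ and none of its factors.

Consider now the congruence of~$W$ generated by~$S$ alone.
It contracts~$\Sigma$.
The four factors at~$R$ have roots~$y_2$, $y_4$, $\gamma - y_2$ and~$\gamma - y_4$.
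Each step up in the forcing order adds a positive root.
The first three factors are thus uncontracted, since their coefficient of~$y_2$ is smaller than that of~$\mu$.
The fourth factor~$\Sigma'$ has root~$\mu + y_5$, so it is contracted only if~$S$ is a factor of~$\Sigma'$.
The root~$y_{23}$ cuts both hyperplanes, as
\[
\mu = y_{23} + y_{12346} \qquad\text{and}\qquad \mu + y_5 = y_{23} + y_{123456}.
\]
Evaluating at~$v \in S$ and~$u \in \Sigma'$ shows that~$y_{23} \le 0$ on~$S$ and~$y_{23} \ge 0$ on~$\Sigma'$.
Hence~$S \cap \Sigma'$ lies in~$\mu = y_5 = y_{23} = 0$, and cannot contain a facet of~$\Sigma'$.
Both facets at~$R$ are therefore intact, and the congruence is not simple by Theorem~\ref{thm:Weyl}.
\end{proof}

\begin{theorem}
\label{thm:sharp}
Let~$W$ be an irreducible finite Coxeter group.
\begin{enumerate}[(1)]
\item The simple congruences of~$W$ are closed under joins if and only if~$W$ is simply laced or dihedral.
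\item There is a set~$\mathcal{S}$ of shards such that the simple congruences are exactly those with all generators in~$\mathcal{S}$ if and only if~$W$ has type~$A_n$, $D_n$ or~$I_2(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All congruences of a dihedral group are simple.

(1) In a simply laced group, a shard which is faulty for a join is faulty for whichever of the two congruences contracts it.
So joins of simple congruences are simple by Theorem~\ref{thm:Weyl}.
If~$W$ is neither simply laced nor dihedral, the diagram of~$B_3$ is obtained from that of~$W$ by deleting vertices and decreasing labels.
By~\cite[Thm.~1.1]{Rea19}, this gives a surjective lattice homomorphism from~$W$ to the weak order of type~$B_3$.
Pulling back along it preserves joins of congruences and quotient lattices, and we conclude by Example~\ref{exm:joinB3}.

(2) Types~$A$ and~$D$ follow from Theorem~\ref{thm:AD}.
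If~$\mathcal{S}$ exists, the simple congruences are closed under joins, because a generator of a join is a generator of one of the two congruences.
By~(1), only the types~$E_n$ are left, and they are excluded by Proposition~\ref{prop:E6}.
\end{proof}

\subsection{Number of simple congruences}

Let~$t_n$ be the number of antichains in the prefix order on binary words of length less than~$n$.
We have~$t_0 = 1$ and~$t_{n+1} = t_n^2 + 1$, so that~$t_n \sim \kappa^{2^n}$ with~$\kappa = 1.5028\ldots$~\cite{AS}.

\begin{corollary}
\label{coro:count}
The number of simple congruences lies between~$t_n$ and~$4^{n^2} t_n$ in type~$B_n$, and between~$t_{n-1}$ and~$4^{n^2} t_{n-1}$ in type~$D_n$.
\end{corollary}

\begin{proof}
In type~$B_n$, the symmetric shards correspond to the words~$\eps_1 \dots \eps_{b-1}$ of length less than~$n$.
By Lemma~\ref{lem:forcingB}, the forcing order on them is the prefix order.
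A core extends no symmetric shard other than~$(-1,1)$, which corresponds to the empty word.
So each antichain of symmetric shards generates a simple congruence by Theorem~\ref{thm:B}.
This gives the lower bound.
The upper bound follows as there are fewer than~$2n^2$ constant shards.

In type~$D_n$, consider the shards of Proposition~\ref{prop:obtuseD}\,(c), now allowing~$p = 1$.
They correspond to the words of length less than~$n-1$, and we claim that the forcing order on them is again the prefix order.
Deleting the last letter gives a factor at the facet~$x_{p-1} = t$.
Conversely, fix~$p$ and~$\eps$.
Consider the shards in the hyperplanes~$x_b = -x_{p'}$, for~$p \le p' < b$, on which~$\eps_q x_q \ge |x_b|$ for all~$1 \le q < p$.
They form an upper set: passing from such a factor to its shard increases one of the two indices of the root, and preserves the value of~$|x_b|$ on the common facet.
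This proves the claim.
There are fewer than~$2n^2$ other obtuse shards, so both bounds follow from Theorem~\ref{thm:AD}.
\end{proof}

\end{document}
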